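\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathcal{W}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\SigmaMod}{\Sigma_{\rm Mod}}

\title{Arithmetic modular links over $\QQ(\sqrt{-7})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many modular links whose complements are commensurable with the Bianchi orbifold of $\QQ(\sqrt{-7})$. This answers a question of Pinsky, Purcell and Rodr\'iguez-Migueles, whose arithmetic examples are all defined over $\QQ(i)$.
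\end{abstract}

\maketitle

\section{Introduction}

A finite set $\Gamma$ of oriented closed geodesics on the modular surface $\SigmaMod=\HH^2/\PSL(2,\ZZ)$ lifts, by its tangent vectors, to a link $\widehat\Gamma$ in the unit tangent bundle $\UT(\SigmaMod)$. This is a \emph{modular link}. The unit tangent bundle is the trefoil complement, and Ghys showed that modular links are Lorenz links~\cite{Ghys}. The complement
\[ M_\Gamma=\UT(\SigmaMod)\setminus\widehat\Gamma \]
is hyperbolic~\cite{FH}. It is \emph{arithmetic} if its group is commensurable, up to conjugacy, with a Bianchi group $\PSL(2,O_d)$, where $O_d$ is the ring of integers of $\QQ(\sqrt{-d})$. Different fields give different commensurability classes~\cite{MR}.

Pinsky, Purcell and Rodr\'iguez-Migueles found an infinite increasing sequence of arithmetic modular links~\cite[Theorem~1.1]{PPR}. Their geodesics lift to simple curves on the once-punctured torus, and their complements are made of regular ideal octahedra, so $d=1$. Le then showed that these complements are cyclic covers of the Whitehead link complement~\cite{Le}. Eldar and Fahima obtained further arithmetic complements by lifting under self-covers of the trefoil complement~\cite{EF}; the lifted curves are orbits of other flows, and again $d=1$. The last section of~\cite{PPR} asks whether any other field occurs for a modular link. We show that one does.

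\begin{theorem}\label{Thm:Main}
For every $n\geq1$ there is a set $\Gamma_n$ of $7n+1$ closed geodesics on the modular surface such that $M_{\Gamma_n}$ is arithmetic and commensurable with $\HH^3/\PSL(2,O_7)$. Its volume is $60n\,v_7$, where $v_7=\Vol(\HH^3/\PSL(2,O_7))=0.8889\ldots$.
\end{theorem}

Three geodesics are already enough. As usual we name modular geodesics by positive words in $L=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $R=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

\begin{theorem}\label{Thm:Three}
The modular link with components
\[ L^2R,\qquad (L^2R)(LRL),\qquad (L^2R)^3(LRL)^3 \]
has arithmetic complement, commensurable with $\HH^3/\PSL(2,O_7)$, of volume $24v_7=21.33\ldots$.
\end{theorem}

The sets in Theorem~\ref{Thm:Main} are not nested. Over $\QQ(i)$ our method does give new nested sequences, and it enlarges every link of~\cite{PPR} in infinitely many ways; see Theorem~\ref{Thm:Octahedral}. The simplest case is the following, where $v_{oct}$ is the volume of a regular ideal octahedron.

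\begin{theorem}\label{Thm:Nested}
There are modular geodesics $\gamma_0,\gamma_1,\ldots$ such that, for $j\geq1$, each lift of $\gamma_j$ to the once-punctured torus has self-intersection number $2j-1$, and for every $m$ the complement of $\widehat\gamma_0\cup\dots\cup\widehat\gamma_m$ is arithmetic with $d=1$ and volume $(2m+1)v_{oct}$.
\end{theorem}

As in~\cite{PPR} and in work of Cremaschi, Rodr\'iguez-Migueles and Yarmola~\cite{CRMY}, we draw curves on a flat surface and cut the unit tangent bundle into layers according to direction. There are two new ingredients. First, we use curves that oscillate about a row of punctures. Their lifts are helices on nested tori, which gives a second family of layers. Second, our layers are wedges that meet along closed geodesics of the complement. Closing up wedges about an axis is how Thurston described chain link complements~\cite[\S6.8]{Thurston}, whose arithmeticity was studied by Neumann and Reid~\cite{NR}. Here it works because two particular wedges, both defined over $\QQ(\sqrt{-7})$, have angles adding up to $2\pi/3$.

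\section{Curves and their lifts}\label{Sec:Curves}

\subsection{The once-punctured torus}
Let $F=(\RR^2\setminus\ZZ^2)/\ZZ^2$. This is a six-fold cyclic cover of $\SigmaMod$, with deck group generated by $\varrho(x,y)=(-y,x+y)$ in a suitable basis~\cite[\S2]{PPR}. We write $\UT(F)=F\times S^1$, where the coordinate $\theta$ on $S^1$ is the Euclidean direction of a vector. We think of $\theta$ as height. The polar angle about the puncture is denoted by $\phi$.

Call a multicurve \emph{taut} if its components are primitive, non-peripheral and pairwise non-homotopic, and its lifts to the universal cover are embedded lines, any two of which meet at most once and transversely. The condition on lifts holds on $F$ if the lifts to $\RR^2$ are embedded and transverse, and every bounded region cut out by one or two of them contains a lattice point.

We use the following result of Hass and Scott~\cite[Theorem~2.1]{HS} and Paterson~\cite{Paterson}; see also~\cite{GS}.

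\begin{theorem}\label{Thm:HS}
Two homotopic taut multicurves in general position on an orientable hyperbolic surface are related by isotopies and third Reidemeister moves.
\end{theorem}

These moves create no tangencies. Hence the canonical lift of a taut multicurve is isotopic to that of its geodesic representative, whether we use one or both orientations of each component. This is a standard way to study canonical lifts; see~\cite[\S2.1]{RM}.

\subsection{Two views of a handlebody}
Let $P$ be the pair of pants obtained from $F$ by removing the curve $y=1/2$. Thus $P$ is $\RR/\ZZ\times(-1/2,1/2)$ minus the origin. We define two genus two handlebodies, each with two curves $a,b$ on its boundary.
\begin{itemize}
\item $H_P$ is $P\times[-\pi/2,\pi/2]$, with a tube about the puncture removed, and compactified by annuli over $y=-1/2$ and $y=1/2$. The cores of these annuli are $a$ and $b$.
\item $H_F$ is $F\times[0,\pi/2]$, with a tube about the puncture removed. The curve $a$ is horizontal and lies on the bottom. The curve $b$ is vertical and lies on the top.
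\end{itemize}
In both cases $a$ and $b$ also denote free generators of the fundamental group. A curve on $P$ moving to the right reads $a$ when it passes below the puncture and $b$ when it passes above. A curve on $F$ moving up and to the right reads $a$ when it crosses a vertical grid line and $b$ when it crosses a horizontal one.

The complement of $a\cup b$ in the boundary is a four-holed sphere. Let $c_P$ and $c_F$ be the curves in these spheres that encircle the tubes. Each cuts its sphere into two pairs of pants. Each pair of pants contains a \emph{straight arc}, which runs from the puncture to itself parallel to the removed curve.

For $n\in\ZZ$, let $\nu_n\subset\partial H_P$ consist of the two straight arcs, joined by two arcs along the tube on which $\phi$ increases by $n\pi$ from bottom to top. Define $\kappa_n\subset\partial H_F$ in the same way, with increase $\pi/2+n\pi$. These are all the curves in the four-holed spheres that have intersection number two with $c_P$ and $c_F$, respectively. Counting the letters read while winding about the puncture shows that their cyclically reduced word lengths are
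\begin{equation}\label{Eqn:Lengths}
|\nu_n|=2|n|,\qquad |\kappa_n|=2|2n+1|.
\end{equation}
Up to conjugacy and inversion, $c_P$ and $\kappa_0$ read $ab^{-1}$, the curve $\kappa_{-1}$ reads $ab$, and $c_F$ is the commutator.

From now on $\WW$ is a finite set of primitive positive cyclic words, each containing both $a$ and $b$. A \emph{diagram} of $\WW$ is a taut multicurve reading these words, with all directions in $(-\pi/2,\pi/2)$ on $P$, or in $(0,\pi/2)$ on $F$. Its canonical lift is a link in $H_P$ or $H_F$.

\begin{lemma}\label{Lem:Unique}
Up to isotopy in the handlebody, this link depends only on $\WW$.
\end{lemma}

\begin{proof}
At each crossing the strand pointing further to the left is on top. Keep this rule while performing the moves of Theorem~\ref{Thm:HS}. A move is an isotopy of links unless the relation ``lies above'' is cyclic on its three strands. For three pairwise crossing oriented lines in the universal cover, that relation depends only on their endpoints, and it is cyclic exactly when they bound a coherently oriented triangle. A diagram has no such triangle, since $x$ increases along each of its strands.
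\end{proof}

We denote the link by $\widehat\WW$. The next lemma says that the two handlebodies contain the same link. The model in its proof is a thickened Lorenz template~\cite{BW}.

\begin{lemma}\label{Lem:Switch}
Every $\WW$ has diagrams on $P$ and on $F$. There is a homeomorphism $H_P\to H_F$ that preserves $a$, $b$ and $\widehat\WW$, and takes
\[ c_P\mapsto\kappa_0,\qquad \nu_2\mapsto c_F,\qquad \nu_3\mapsto\kappa_1. \]
\end{lemma}

\begin{proof}
Take the box $[0,1]\times[-3/2,3/2]^2$ with coordinates $(x,y,z)$. For $e=\pm1$, attach a short handle joining the unit square centred at $(1,e,e)$ to the unit square centred at $(0,e,-e)$, matching the squares by translation. Call the result $H$.

Write a word of $\WW$ as a periodic sequence $(e_n)$, with $-1$ for $a$ and $+1$ for $b$. Put
\[ u_n=\sum_{k\geq1}6^{-k}e_{n+k},\qquad s_n=\sum_{k\geq1}6^{-k}e_{n-k}. \]
Both have absolute value less than $1/5$. Draw a closed curve that runs through the handle $e_n$ at offset $(u_n+s_n,u_n-s_n)$ from its centre, and crosses the box along a straight segment to the next handle. Along this segment $y+z$ goes from $2u_n$ to $12u_n$, and $y-z$ goes from $12s_{n+1}$ to $2s_{n+1}$.

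For two strands, let $U$ and $V$ be the differences of their values of $y+z$ and of $y-z$. While the strands use the same handles, $U$ and $V$ keep their signs, $|U|$ increases and $|V|$ decreases. Their $y$-coordinates agree when $U=-V$, and their $z$-coordinates agree when $U=V$. So in either projection they cross at most once before they separate. (If they coincide in projection along a handle, perturb them to cross once there.) At a crossing, the difference of slopes and the difference in the forgotten coordinate both have the sign of $U$.

Forgetting $z$ exhibits $H$ as an interval bundle over a pair of pants. By the previous paragraph our curves project, after smoothing, to a diagram on $P$, and they form its lift. This identifies $H$ with $H_P$.

Forgetting $y$ exhibits $H$ as an interval bundle over a punctured torus. Identify the image of the box with the unit square, with $x$ pointing along $(1,1)$ and $z$ along $(-1,1)$. The handles $a$ and $b$ become the vertical and horizontal sides. A strand crosses a side at signed distance $u_n-s_n$ to the left of its midpoint. Join these points by chords. The chords cross in the same pairs as before, so they lift to the same permutation braid. They have positive slope: this is clear for $ab$ and $ba$, for $aa$ the rise is $\frac56(u_{n+1}+s_n)+\frac13>0$, and $bb$ is symmetric. This gives a diagram on $F$ and identifies $H$ with $H_F$.

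Under both identifications $a$ and $b$ run along the faces $y=\mp3/2$. The coordinates are $(x,y,z)$ in one case and $(x,z,y)$ in the other, so the homeomorphism $H_P\to H_F$ reverses orientation.

The curve $c_P$ runs along the sides $y=\pm1/2$ of the handles, while $c_F$ runs along the sides of the box and handles on which $z$ is constant. Each crosses each end face of the box once, from one handle to the other. They meet exactly at the centres of the two end faces. Hence $c_F=\nu_n$ and $c_P=\kappa_j$ for some $n$ and $j$. By~\eqref{Eqn:Lengths} and the words listed after it, $|n|=2$ and $j=0$.

Finally, if two curves $c,c'$ in a four-holed sphere meet twice, then a right half twist of $c'$ about $c$ equals a left half twist of $c$ about $c'$. Raising the index of $\nu$ or of $\kappa$ is a half twist about $c_P$ or $c_F$, and these have opposite handedness because the orientations are opposite. So $\nu_{n\pm1}=\kappa_{\pm1}$. As $|\kappa_{-1}|=2$, we get $n=2$.
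\end{proof}

\section{Three arithmetic polyhedra}\label{Sec:Polyhedra}

Put $w=(1+\sqrt{-7})/2$, so that $O_7=\ZZ[w]$. Let $G$ be the discrete group of isometries of upper half space generated by $\PGL(2,O_7)$ and complex conjugation. Write $S(c,r)$ for the hemisphere with centre $c\in\CC$ and radius $r$. We use the following planes.
\begin{align*}
X_0&=\{\im\zeta=0\}, & X_1&=\{\im\zeta=\sqrt7/2\},\\
B_0&=\{\re\zeta=1/2\}, & B_1&=\{\re\zeta=2\},\\
Y_0&=S(w,1), & Y_1&=S(2,1),\\
T_0&=S(2/3,\sqrt7/3), & T_1&=S(w+4/3,\sqrt7/3),\\
U&=S(0,1), & V&=S(1+i/\sqrt7,1/\sqrt7).
\end{align*}
The planes $Y_0,Y_1,T_0,T_1,V$ all pass through $\xi=(5+\sqrt{-7})/4$. There $Y_0,Y_1$ are tangent to each other and orthogonal to the other three. The plane $V$ is also orthogonal to $U$, and $U$ is orthogonal to $Y_0$. The planes $B_0,T_0,U$ contain the geodesic with endpoints $(1\pm\sqrt{-3})/2$, and $X_0,Y_0$ are orthogonal to it. Let $E$ be its segment between $X_0$ and $Y_0$.

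We define three polyhedra. Each has some \emph{marked edges}, some \emph{white faces} and possibly some \emph{shaded faces}. The remaining faces are called \emph{mirrors}. All unmarked edges have dihedral angle $\pi/2$.

\begin{itemize}
\item $\Delta_2$ lies between $X_0$ and $X_1$, between $B_0$ and $B_1$, and above $Y_0,Y_1,T_0,T_1$. It has eight quadrilateral faces, and ideal vertices $\infty$ and $\xi$. It is preserved by the half-turn $\zeta\mapsto w+2-\zeta$, which exchanges the indices $0$ and $1$. The faces $B_i$ are white, the faces $T_i$ are shaded, and the edges $B_i\cap T_i$ are marked.
\item $\Delta_1$ lies in $\im\zeta\geq0$, below $T_0$, and above $U,V,Y_0,Y_1$. Its vertices are the ends of $E$, the points $T_0\cap X_0\cap Y_1$ and $U\cap V\cap Y_0$, and the ideal points $1$ and $\xi$. The quadrilateral $U$ is white, the quadrilateral $T_0$ is shaded, and the other four faces are triangles. The edge $E$ is marked.
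\item $\Delta_0$ lies between $X_0$ and $X_1$, between $B_0$ and $\{\re\zeta=1\}$, and above $S(1,1)$ and $Y_0$. It is preserved by $\zeta\mapsto w+1-\zeta$. The face $B_0$ and its image are white. The edge $E$ and its image are marked, and have angle $\pi/3$.
\end{itemize}

The angles $\vartheta_1$ and $\vartheta_2$ at the marked edges of $\Delta_1$ and $\Delta_2$ satisfy
\begin{equation}\label{Eqn:Angles}
\cos\vartheta_1=\frac2{\sqrt7},\qquad \cos\vartheta_2=\frac1{2\sqrt7},\qquad \vartheta_1+\vartheta_2=\frac{2\pi}3 .
\end{equation}
Each white or shaded face is a quadrilateral with three right angles and one ideal vertex, and one of its two finite sides is marked. All marked edges have the same length. So any two such faces are related by a unique isometry that matches the marked sides.

\begin{definition}
A face pairing between copies of these polyhedra is \emph{admissible} if it does one of the following.
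\begin{enumerate}
\item It glues a mirror to a mirror of a copy of the same polyhedron, by the identity or by the half-turn symmetry.
\item It glues two white faces, matching the marked sides.
\item It glues a shaded face of $\Delta_1$ to a shaded face of $\Delta_2$, matching the marked sides.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lem:Arithmetic}
Let $M$ be a connected orientable manifold glued admissibly from $n_k$ copies of $\Delta_k$, for $k=0,1,2$, with angle sum $2\pi$ and trivial holonomy about every edge. Then $M$ is a finite cover of $\HH^3/\PGL(2,O_7)$, and
\[ \Vol(M)=(n_0+8n_2)\,v_7/2. \]
\end{lemma}

\begin{proof}
The two half-turns lie in $G$. So do the reflections in all mirrors and white faces. This is immediate for the vertical planes and for unit hemispheres centred in $O_7$. The reflection in $V$ is
\[ \zeta\mapsto\frac{(\sqrt{-7}-1)\bar\zeta-\sqrt{-7}}{\sqrt{-7}\,\bar\zeta-\sqrt{-7}-1}, \]
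whose matrix has determinant one. The rotation $\zeta\mapsto1-1/\zeta$ fixes $E$ and sends $\infty$ to $1$, so it takes the white face in $B_0$ to the white face in $U$. Hence pairings of the first two kinds are realised by elements of $G$. Pairings of the third kind are too, since $\Delta_1$ and $\Delta_2$ already lie on opposite sides of a common face in $T_0$.

Thus $M$ has a hyperbolic structure with holonomy in $\PGL(2,O_7)$. The ideal vertices are cusps of $G$, and a $G$-invariant family of horospheres is matched by all the pairings. So the structure is complete. It has finite volume, which gives the first claim.

The orbifold $\HH^3/\PGL(2,O_7)$ has volume $v_7/2$ and a single cusp, whose cross-section at height one has area $\sqrt7/4$. We compare areas using the $G$-orbit of this horosphere. The ideal vertex of $\Delta_0$ has area $\sqrt7/4$. The union of $\Delta_2$, $\Delta_1$ and the half-turn image of $\Delta_1$ has ideal vertices $\infty$, $1$, $w+1$ and $\xi=(\bar w+1)/\bar w$. Their cross-sections are rectangles with one side $\sqrt7/2$ and other side $3/2$, $1$, $1$ and $1/2$ respectively. The total area is $8\cdot\sqrt7/4$. The shaded pairings force $n_1=2n_2$, so the degree of the cover is $n_0+8n_2$.
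\end{proof}

\section{Wedges and helices}\label{Sec:Wedges}

\subsection{Four blocks}
Four white or shaded quadrilaterals form a pair of pants with two cusps and one geodesic boundary component, the latter made of the marked sides. We call this a \emph{standard} pair of pants. Its \emph{perpendicular} is the simple geodesic arc that is orthogonal to the boundary at both ends and separates the cusps. A homeomorphism of standard pairs of pants that matches the perpendiculars is isotopic, through such homeomorphisms, to an isometry. We measure length along the boundary as an angle, with total $2\pi$.

Let $\Lambda_1=2\ZZ^2$ and $\Lambda_2=\{(m,n)\in\ZZ^2: m\equiv n\bmod 2\}$. In $\RR^2\times[0,1]$ consider
\begin{itemize}
\item the \emph{posts} $\Lambda_k\times[0,1]$, and
\item the \emph{rails}: the horizontal lines on the bottom midway between the rows of $\Lambda_k$, and the vertical lines on the top midway between its columns.
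\end{itemize}
This pattern is invariant under reflection in the planes $x\in\ZZ$ and $y\in\ZZ$. So it is determined by its restriction to the unit cube.

The block $N_k$ is obtained by removing the rails, replacing each post by a tube, collapsing the vertical segments on the tube, and dividing by $\Lambda_k$. The tube becomes a circle, the \emph{axis}, along which top and bottom meet. The block $N_k^*$ is obtained by removing the posts, keeping the rails, and dividing by the group generated by half-turns about the posts. It is the product of a four-punctured sphere with an interval. The rails become two axes, one on the top and one on the bottom.

In each case the unit cube, with the removed segments shrunk to ideal vertices, is one of our polyhedra:
\begin{center}
\begin{tabular}{c|c|cccc|c|c|c}
block & cube & $x=0$ & $x=1$ & $y=0$ & $y=1$ & bottom & top & copies\\ \hline
$N_1$ & $\Delta_1$ & $X_0$ & $V$ & $Y_0$ & $Y_1$ & $U$ & $T_0$ & 4\\
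$N_2$ & $\Delta_2$ & $X_0$ & $X_1$ & $Y_0$ & $Y_1$ & $B_0,B_1$ & $T_0,T_1$ & 2\\
$N_1^*$ & $\Delta_0$ & $X_0$ & $Y_0$ & $X_1$ & $S(1,1)$ & $B_0$ & $\re\zeta=1$ & 8\\
$N_2^*$ & $\Delta_2$ & $Y_0$ & $X_0$ & $Y_1$ & $X_1$ & $T_0,B_0$ & $T_1,B_1$ & 4
\end{tabular}
\end{center}
When a rail divides a face of the cube, the half adjacent to the post at the origin is listed first. Extend the hyperbolic metric from the cube by reflections. It descends to the block, because the half-turn of $\Delta_2$ is the half-turn of the cube about its central vertical line.

Thus each block is glued admissibly along mirrors. Its boundary consists of totally geodesic standard pairs of pants, which meet along the axes. The angle at an axis is $\vartheta_1$, $\vartheta_2$, $2\pi/3$ and $\vartheta_2$ in the four cases. In $N_k$ the perpendiculars are the straight arcs through the puncture parallel to the rails. In $N_k^*$ they cross the strips between the rails orthogonally, midway between consecutive punctures. In particular:
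\begin{equation}\label{Eqn:Dual}
\parbox{0.82\textwidth}{on each side of $N_1^*$, the two perpendiculars join to form a closed curve isotopic to the axis on the other side.}
\end{equation}

\subsection{Angles and shifts}
Consider a layer, such as $H_P\setminus\widehat\WW$ or $H_F\setminus\widehat\WW$, bounded by a bottom pair of pants, a top pair of pants and a tube. The curves $a$ and $b$, or the corresponding curves of any other layer, are understood to be removed.

\begin{definition}
A \emph{wedge structure} on a layer consists of a fibration of the tube by arcs from bottom to top, and an admissible decomposition of the layer, with these arcs collapsed, into copies of the $\Delta_k$. We require angle $2\pi$ and trivial holonomy about interior edges. We also require the bottom and top to be totally geodesic standard pairs of pants whose perpendiculars are the straight arcs.

The \emph{angle} of the wedge is the interior angle along its axis, the collapsed tube. Its \emph{shift} is the increase of $\phi$ along a fibre starting at an end of the bottom straight arc, minus the angle through which the direction of the straight arcs turns from bottom to top. The difference is measured on the top circle, by hyperbolic length.
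\end{definition}

When wedges are stacked, their angles add and their shifts add. A wedge structure on $H_P\setminus\widehat\WW$ has shift $n\pi$ exactly when its two perpendiculars join to form $\nu_n$. The same holds for $H_F$ and $\kappa_n$.

\begin{lemma}\label{Lem:Wedge}
Let $\alpha,\beta\in\ZZ^2$ be primitive, with $\det(\alpha,\beta)=k\in\{1,2\}$. Remove from $F\times[\arg\alpha,\arg\beta]$ a closed line of direction $\alpha$ on the bottom and one of direction $\beta$ on the top. The resulting layer has a wedge structure with angle $\vartheta_k$ and shift $-\pi/2$. Either pair of pants may be chosen to be shaded, and the other is then white.
\end{lemma}

\begin{proof}
The linear map sending $\alpha$ to $(2,0)$ and $\beta$ to $(0,2)$ takes $\ZZ^2$ to $\Lambda_k$ and the layer to $N_k$. There $\phi$ is constant on the fibres, while the straight arcs turn by a quarter of the axis. Exchanging $x$ with $y$ and top with bottom exchanges the colours.
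\end{proof}

\subsection{Oscillating curves}
Let $1=j_1<j_2<\dots<j_m$ be integers, and let $\WW=\{a^{j_i}b^{j_i}\}$. Represent $a^jb^j$ on $P$ by the graph
\begin{equation}\label{Eqn:Sine}
y=r_j\sin\frac{\pi(x-1/2)}{j},\qquad x\in\RR/2j\ZZ,
\end{equation}
where each amplitude is much smaller than the next.

These graphs are taut. To see this, it suffices to find a puncture between any two consecutive crossings of two lifts to the strip. Take first the graph~\eqref{Eqn:Sine} and its translate by $k$, where we may assume $0<k\leq j$. They cross at $x=(1+k\pm j)/2$, and at $x=1$ they have opposite signs. The picture repeats, with signs reversed, after each interval of length $j$. Next take graphs with indices $i<j$. They cross once near each zero of the larger one. Between consecutive crossings there are $j$ integers, at which the larger graph has constant sign and the smaller one does not. The first computation also shows that $a^jb^j$ has $\binom{2j}{2}/j=2j-1$ self-intersections.

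\begin{lemma}\label{Lem:Helix}
The layer $H_P\setminus\widehat\WW$ is obtained by stacking $m$ pieces and gluing the innermost boundary surface to itself. Each piece is a double cover of a product $F\times[0,1]$ with one closed line removed from each side. From the inside out, the directions of the lines are
\[ (j_1,1),\ (j_2,1),\ \dots,\ (j_m,1),\ (1,0). \]
The self-gluing is a glide reflection along the line through the two punctures.
\end{lemma}

\begin{proof}
Use $z=dy/dx$ as the height. With the tube filled in, $H_P$ is the product of $\RR/\ZZ$ with a rectangle in the $(y,z)$-plane, and the puncture is the segment $x=y=0$. The lift of~\eqref{Eqn:Sine} lies on the torus
\[ (y,z)=\bigl(r_j\sin\pi v,\ (\pi r_j/j)\cos\pi v\bigr),\qquad v\in\RR/2\ZZ, \]
where it is the line $x-jv=1/2$. These tori are nested. Extend the coordinates $(x,v)$ over the regions between them and out to the boundary, keeping $v\in\ZZ$ on $y=0$. Each torus meets the puncture at the points $(x,v)\in\ZZ^2$, so it is a double cover of $F$. On the boundary torus, $a$ and $b$ are the lines $v=\mp1/2$. This gives the $m$ pieces.

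It remains to consider the solid torus inside the innermost torus. Each of its meridian discs meets the lift of $ab$ in two opposite boundary points. Fibre the disc, minus those points, by the chords joining $v$ to $2x-1-v$. The puncture is one of the chords. Collapsing the chords does not change the manifold, and it glues the innermost torus to itself by $(x,v)\mapsto(x,2x-1-v)$. On the annulus $v=x+t$, $|t|<1/2$, this is the glide reflection $(x,t)\mapsto(x+1,-t)$.
\end{proof}

We need two particular sets of words:
\[ \WW_0=\{ab,\ a^3b^3\},\qquad \WW_1=\{ab,\ a^2b,\ a^3(ab)^3,\ ab^2,\ (ab)^3b^3\}. \]

\begin{lemma}\label{Lem:W0}
The layer $H_P\setminus\widehat\WW_0$ has a wedge structure with white boundary, angle $4\pi/3$ and shift $2\pi$. It uses eight copies of $\Delta_1$ and four of $\Delta_2$.
\end{lemma}

\begin{proof}
The directions in Lemma~\ref{Lem:Helix} are $(1,1)$, $(3,1)$ and $(1,0)$. So the pieces are double covers of $N_2$ and $N_1$. Let their common surface be shaded. The innermost surface is then white. After an isotopy fixing the line through the punctures, its glide reflection is an isometry that pairs its eight quadrilaterals. So the gluing is admissible. The tube passes through each piece twice, and the angle is $2(\vartheta_1+\vartheta_2)=4\pi/3$.

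To find the shift, follow the tube upwards. It first runs inwards along $v=1$, where the direction of the straight arcs turns from $(1,0)$ through $(3,1)$ to $(1,1)$. The glide reflection matches the direction $(1,1)$ at the two punctures. The tube then runs outwards along $v=0$, where the direction turns back to $(1,0)$. The path on the tube traced by these directions stays on the side $x>0$. Hence it is isotopic to the vertical arc $\phi=0$, and the shift is the sum of the contributions of the four passages.

The coordinates $(x,v)$ and $(x,y)$ have opposite orientations at $v=1$ and the same orientation at $v=0$. So in all four passages the direction turns clockwise as seen in the $(x,y)$-plane. By the mirror image of Lemma~\ref{Lem:Wedge}, each passage contributes $+\pi/2$.
\end{proof}

\begin{lemma}\label{Lem:W1}
The layer $H_P\setminus\widehat\WW_1$ has a wedge structure with white boundary, angle $2\pi/3$ and shift $2\pi$. It uses $24$ copies of $\Delta_0$, sixteen of $\Delta_1$ and eight of $\Delta_2$.
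\end{lemma}

\begin{proof}
We use the following move. Suppose that a wedge with white boundary has axis $c$ and angle $4\pi/3$, and that its perpendiculars join to form a closed curve $c'$. By~\eqref{Eqn:Dual} its boundary is isometric to the bottom of $N_1^*$. Glue on $N_1^*$. Topologically this adds a collar. The curve $c$ now has angle $2\pi$ and trivial holonomy. By~\eqref{Eqn:Dual} again, the new boundary is white, has axis $c'$ with angle $2\pi/3$, and has perpendiculars forming $c$.

In Lemma~\ref{Lem:W0} the axis is $c_P$ and the perpendiculars form $\nu_2$. Apply the move and then Lemma~\ref{Lem:Switch}. We obtain a wedge structure on $H_F\setminus\widehat\WW_0$ with axis $c_F$ and perpendiculars forming $\kappa_0$. So its angle is $2\pi/3$ and its shift is $0$.

Now take a diagram of $\WW_0$ on $F$. Map it by the linear map sending the standard basis to $(1,0),(1,1)$, and also by the one sending it to $(1,1),(0,1)$. Add a closed line of direction $(1,1)$. The three parts have disjoint ranges of directions, so their union is taut. The two linear maps act on words by $(a,b)\mapsto(a,ab)$ and $(a,b)\mapsto(ab,b)$, so the union is a diagram of $\WW_1$. The level $\theta=\pi/4$ therefore cuts $H_F\setminus\widehat\WW_1$ into two copies of $H_F\setminus\widehat\WW_0$. Stacking them gives a wedge with angle $4\pi/3$ and shift $0$.

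Apply the move once more. The axis becomes $\kappa_0$ and the perpendiculars form $c_F$. By Lemma~\ref{Lem:Switch} these are $c_P$ and $\nu_2$. We have used Lemma~\ref{Lem:W0} twice and $N_1^*$ three times, which gives the count.
\end{proof}

\section{Arithmetic links on the modular surface}\label{Sec:Links}

Call a sequence $(\alpha_j)_{j\in\ZZ/6n}$ in $\ZZ^2$ an \emph{invariant Farey cycle} if it winds once about the origin, $\det(\alpha_j,\alpha_{j+1})=1$, and $\alpha_{j+n}=\varrho\alpha_j$. One exists for each $n\geq1$: take $\alpha_0=(1,0)$ and $\alpha_j=(n-j,1)$ for $1\leq j\leq n$. The links of~\cite{PPR} are the projections of the closed lines with such directions.

For a primitive vector $\alpha$, let $\ell(\alpha)$ be the oriented closed line of direction $\alpha$ midway between the rows of punctures. A positive basis of $\ZZ^2$ starting with $\alpha$ identifies $F\setminus\ell(\alpha)$ with $P$. Let $\WW(\alpha)$ be the image of a diagram of $\WW$, compressed in the $y$-direction so that all its directions are close to $\alpha$.

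The sets $\WW$ used below are invariant under reversing the words and exchanging $a$ with $b$. So we may, and do, take $\WW(-\alpha)$ to be $\WW(\alpha)$ with the opposite orientation.

\subsection{The links over $\QQ(\sqrt{-7})$}
Fix an invariant Farey cycle, and put $\beta_j=\alpha_j+\alpha_{j+1}$. Let $\Pi$ be a convex lattice polygon with successive sides $\alpha_j$. It is invariant under an affine map with linear part $\varrho$. Since $\det(1-\varrho)=1$, its centre is a lattice point, which we take to be the origin. Thus $\Pi=-\Pi$.

Let $K$ be the boundary of the $\epsilon$-neighbourhood of $\Pi$, oriented anticlockwise, with its straight sides bent very slightly to make it strictly convex. Let $C$ be the collection of oriented curves on $F$ consisting of
\[ \ell(\alpha_j),\qquad \ell(\beta_j),\qquad \WW_1(\beta_j)\qquad (j\in\ZZ/6n) \]
and the projection of $K$. We choose $\epsilon$ last, so small that the other curves stay outside the circle $\delta$ of radius $2\epsilon$ about the puncture.

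The oriented homotopy classes in $C$ are permuted by $\varrho$. The class of $K$ is fixed, and the others form $7n$ free orbits. So their geodesic representatives form the full preimage of a set $\Gamma_n$ of $7n+1$ modular geodesics.

\begin{lemma}\label{Lem:Taut}
The unoriented multicurve underlying $C$ is taut. Consequently $\UT(F)\setminus\widehat C$ is a six-fold cover of $M_{\Gamma_n}$.
\end{lemma}

\begin{proof}
We check pairs of lifts to $\RR^2$. Curves following non-parallel directions cross once. Curves following parallel directions are disjoint or belong to one diagram.

A curve following a direction $\alpha_j$ or $\beta_j$ stays close to a line. If that line misses $\Pi$, the curve misses $K$. If it meets the interior of $\Pi$, the curve crosses $K$ twice and has vertices of $\Pi$ on both sides. Otherwise the line has direction $\beta_j$ and touches $\Pi$ at one vertex. Then the curve either passes outside that vertex and misses $K$, or cuts off a cap containing the vertex.

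Finally, suppose that $K$ meets $K+v$, where $v\in\ZZ^2$ is non-zero. The two curves cross twice. Each of the two crescents contains a vertex of one of the polygons. As $\epsilon$ is small, $v\in2\Pi$. Dividing $\Pi$ into lattice triangles of area $1/2$ shows that $v=p+p'$ for lattice points $p,p'\in\Pi$. Then $p=v-p'$ lies in $\Pi\cap(\Pi+v)$, so the third region also contains a lattice point.

The last statement follows from Theorem~\ref{Thm:HS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We decompose $\UT(F)\setminus\widehat C$ admissibly. The lift of $K$ meets each level $F\times\{\theta\}$ in one point $k(\theta)$. In a thin slab about $\theta=\arg\alpha_j$, this point runs once around the torus in the direction $\alpha_j$. Outside these slabs it is at distance $\epsilon$ from the puncture, with $\phi=\theta-\pi/2$. Thicken the lift of each $\ell(\alpha_j)$ and $\ell(\beta_j)$ to a vertical annulus crossing a thin slab; this does not change the complement.

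\emph{Between the slabs.} Consider the region between the slabs of $\alpha_j$ and $\alpha_{j+1}$. Cut it along the vertical annulus $A_j$ over $\delta$. The part outside $A_j$ is a stack of three layers: $N_1$, then $H_P\setminus\widehat\WW_1$, then $N_1$. Let the bottom and top of the stack be shaded. By Lemmas~\ref{Lem:Wedge} and~\ref{Lem:W1}, it is a wedge with
\begin{equation}\label{Eqn:Outer}
\text{angle }\ 2\vartheta_1+\frac{2\pi}{3},\qquad \text{shift }\ -\frac\pi2+2\pi-\frac\pi2=\pi.
\end{equation}

The part inside $A_j$ is the product of a twice-punctured disc with an interval. As straight arc in the disc we take the chord of direction $\theta$ between the puncture and $k(\theta)$. We collapse this product along trajectories that rotate with $\theta$. This matches the straight arcs and contributes no shift.

\emph{The slab of $\alpha_j$.} This is the product of an interval with a four-punctured sphere. The punctures are the puncture of $F$, the point $k$, and the two sides of $\ell(\alpha_j)$. On the bottom and on the top, $\delta$ divides the sphere into an inner and an outer pair of pants.

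Identify the bottom sphere with the quotient of $\RR^2\setminus\ZZ^2$ by the half-turns about lattice points, using the fundamental domain $[-1,1]\times[0,1]$. Do this so that $\alpha_j$ points along $(1,0)$, the puncture of $F$ is $(0,1)$, the point $k$ is $(0,0)$, and $\delta$ is $x=\pm1/2$. The inner and outer straight arcs lie on $y=1/2$. They meet $\delta$ in the direction $\alpha_j$ at $(1/2,1/2)$.

Going up through the slab, the motion of $k$ slides the edge $y=0$ by $(2,0)$. So the top copy of $\delta$ pulls back to a line of direction $(2,1)$. The directions $(0,1)$ and $(2,1)$ span a sublattice of index two. Hence the slab is $N_2^*$, with the two copies of $\delta$ as axes. We choose this identification so that the outer pairs of pants are shaded and the inner ones are white.

The perpendiculars on the bottom have direction $(2,1)$, and pass through $(0,1/2)$ and $(1,1/2)$. Tilting the straight arcs onto them moves the endpoint $(1/2,1/2)$ to $(1/2,3/4)$ for the inner pair of pants, and to $(1/2,1/4)$ for the outer one. These points are a quarter of the axis apart, and the anticlockwise direction on $\delta$ is upwards along $x=1/2$. Measure angles on each pair of pants from this end of its perpendicular. Then, on the bottom, a point of $\delta$ with outer angle $t$ has inner angle $t-\pi/2$. On the top the same calculation applies with $(2,-1)$ in place of $(2,1)$. There a point with inner angle $t$ has outer angle $t-\pi/2$.

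\emph{Closing up.} Glue all the pieces along their pairs of pants. The shaded outer pairs of pants of $N_2^*$ meet shaded ones of $N_1$, and the white inner ones meet each other. So the gluing is admissible. It remains to check what happens at the axis that replaces each $A_j$.

By~\eqref{Eqn:Angles} and~\eqref{Eqn:Outer}, the angle about it is
\[ \vartheta_2+\Bigl(2\vartheta_1+\frac{2\pi}3\Bigr)+\vartheta_2=2\pi. \]
A meridian of a neighbourhood of $A_j$ runs up the outside and down the inside, along $\phi=\theta$. Compare it with the path that follows the collapsed fibres. Start on the top of the slab of $\alpha_j$ with outer angle $t$. We reach the next slab with outer angle $t+\pi$, hence with inner angle $t+\pi/2$. We come back down with the same inner angle, which is outer angle $t$. The total shift is zero as a real number. Thus the holonomy about the axis is trivial, and the fibres close up to meridians. So the glued manifold is $\UT(F)\setminus\widehat C$.

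Lemma~\ref{Lem:Arithmetic} now shows that this manifold covers $\HH^3/\PGL(2,O_7)$. For each of the $6n$ values of $j$ we used $24$ copies of $\Delta_0$ and $8+4$ copies of $\Delta_2$. So the volume is $6n\cdot60v_7$. The theorem follows from Lemma~\ref{Lem:Taut}.
\end{proof}

\subsection{More links over $\QQ(i)$}
If the puncture is left as a cusp, Lemma~\ref{Lem:Helix} produces octahedra.

\begin{theorem}\label{Thm:Octahedral}
Let $(\alpha_j)_{j\in\ZZ/6n}$ be an invariant Farey cycle, and let $m_j\geq0$ be integers with $m_{j+n}=m_j$. Take the lines $\ell(\alpha_j)$, together with the curves $a^ib^i$, $1\leq i\leq m_j$, in each pair of pants $F\setminus\ell(\alpha_j)$. Let $\Gamma$ be the set of modular geodesics to which they project. Then $M_\Gamma$ is arithmetic with $d=1$, and
\[ \Vol(M_\Gamma)=\bigl(n+2(m_1+\dots+m_n)\bigr)v_{oct}. \]
\end{theorem}

\begin{proof}
As in Lemma~\ref{Lem:Taut}, the curves are taut, and the complement of their lifts in $\UT(F)$ is a six-fold cover of $M_\Gamma$. Cut it along the top and bottom of a thin slab about each direction $\alpha_j$. Between the slabs are products $F\times[0,1]$ with two lines of determinant one removed. By~\cite[Lemma~4.1]{PPR}, each is a regular ideal octahedron with four faces glued in pairs. The other faces form two totally geodesic thrice-punctured spheres.

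A slab with $m_j=0$ is a product, which we collapse. By Lemma~\ref{Lem:Helix}, any other slab consists of $m_j$ double covers of the same octahedral block, since consecutive directions in $(1,1),(2,1),\dots,(m_j,1),(1,0)$ have determinant $\pm1$. All the gluing maps, including the glide reflection, cover homeomorphisms of thrice-punctured spheres. They are therefore isotopic to isometries that match the ideal triangles. So the cover is glued from $6\bigl(n+2(m_1+\dots+m_n)\bigr)$ regular ideal octahedra, and such a manifold is arithmetic with $d=1$~\cite[\S3]{PPR}.
\end{proof}

The links of~\cite{PPR} are those with all $m_j=0$. Theorem~\ref{Thm:Nested} is the case $n=1$.

\section{A link with three components}\label{Sec:Three}

For Theorem~\ref{Thm:Three} we place the handlebody directly in $\UT(\SigmaMod)$. The first part of the proof below is a form of Ghys's template theorem~\cite{Ghys}. We give the argument because we need the attaching curve.

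Let $c$ and $c'$ be curves meeting twice in the four-holed sphere of $H_P$ or $H_F$. To \emph{fold along $(c,c')$} is to glue together the two pairs of pants on either side of $c$, fixing $c$ and matching the two arcs of $c'$. This is the same as attaching the product of a pair of pants with an interval, along its top, its bottom and one side annulus. Up to collars, that product is a $2$-handle attached along $c'$. So the resulting open manifold, with any link in the handlebody, depends only on $c'$.

\begin{lemma}\label{Lem:Fold}
Suppose every word of $\WW$ has more letters $a$ than $b$. Let $\Gamma$ be the set of modular geodesics obtained by putting $a=L$ and $b=R$. Then $M_\Gamma$ has a six-fold cover in common with the manifold obtained by folding $H_F\setminus\widehat\WW$ along $(c_F,\kappa_1)$.
\end{lemma}

\begin{proof}
The modular surface is the quotient of the annulus $P\cup\{0\}$ by $p\mapsto-p$, where $(1/2,0)$ becomes the cone point of order two and $0$ is declared to have order three. The strip $0\leq x\leq1$ lifts to a tiling of $\HH^2$ by rhombi, one around each edge of the tree dual to the Farey tessellation. Passing below or above the puncture corresponds to turning right or left in this tree. A reflection of $\SigmaMod$ exchanges $L$ and $R$, so it does not matter which of them is called $a$.

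Remove the fibre over the cone point of order three from $\UT(\SigmaMod)$. What remains is $P\times[-\pi/2,\pi/2]$, with $(p,-\pi/2)$ glued to $(-p,\pi/2)$. Near the cone point we have $x+iy=\omega^{3/2}$, where $\omega$ is a local coordinate on $\HH^2$. A meridian of the removed fibre is a loop about $\omega=0$ carrying a vector that is constant in the coordinate $\omega$. Along it $\phi$ increases by $3\pi$ and $\theta$ by $\pi$. Hence $\UT(\SigmaMod)$ is $H_P$ folded along $(c_P,\nu_3)$. By Lemma~\ref{Lem:Switch}, it is also $H_F$ folded along $(c_F,\kappa_1)$.

Now project to $\SigmaMod$ the diagram on $P$ constructed in Lemma~\ref{Lem:Switch}, and lift it to $\HH^2$. Each lift follows the path in the tree given by its word. Two lifts can meet only in the consecutive rhombi that they share. There they are strands of the kind considered in that lemma, even if they run in opposite directions. Indeed, the half-turn takes the strand of $(e_n)$ to the strand of $(-e_{-n})$. By the hypothesis on $\WW$ the two strands are distinct, so they cross at most once. The preimage of the diagram in the six-fold cover of $\SigmaMod$ is therefore taut, and Theorem~\ref{Thm:HS} applies there.
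\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Three}]
Let $\alpha=(2,1)$, and consider the diagram $\ell(\alpha)\cup\WW_0(\alpha)$ on $F$. A curve following the row of punctures in the direction $\alpha$ reads $aab$ for each puncture that it passes below, and $aba$ for each one that it passes above. So the words of this diagram are
\[ \WW=\{aab,\ (aab)(aba),\ (aab)^3(aba)^3\}. \]
These are the words of the theorem.

The directions $(1,0)$, $(2,1)$, $(0,1)$ have consecutive determinants $1$ and $2$. Thus $H_F\setminus\widehat\WW$ is a stack of three layers: $N_1$, then $H_P\setminus\widehat\WW_0$, then $N_2$. Let the bottom and top be shaded. By Lemmas~\ref{Lem:Wedge} and~\ref{Lem:W0}, the stack is a wedge with
\[ \text{angle }\ \vartheta_1+\frac{4\pi}3+\vartheta_2=2\pi,\qquad \text{shift }\ -\frac\pi2+2\pi-\frac\pi2=\pi. \]
So its perpendiculars form $\kappa_1$, and the fold along $(c_F,\kappa_1)$ is realised by an isometry fixing the axis. It glues shaded faces of $\Delta_1$ to shaded faces of $\Delta_2$. Lemma~\ref{Lem:Arithmetic} applies, with $n_0=0$ and $n_2=6$, and Lemma~\ref{Lem:Fold} completes the proof.
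\end{proof}

\section{Further questions}

Geodesics that are not simple on the punctured torus are needed in Theorems~\ref{Thm:Main} and~\ref{Thm:Three}. If all components are simple, the complement contains a level punctured torus on which a non-peripheral simple curve is parabolic. The Markov equation $x^2+y^2+z^2=xyz$ with $z=2$ gives $(x-y)^2=-4$. So $i$ lies in the trace field, which for a link complement in $S^3$ is the invariant trace field~\cite[\S4.2]{MR}.

Which other fields occur? We have no example with $d=2$ or $d=3$. We also do not know whether there is an infinite increasing sequence of arithmetic modular links with $d=7$.

The link of Theorem~\ref{Thm:Three} shows that an arithmetic modular link need not contain the shortest geodesic $LR$. Is there one over $\QQ(\sqrt{-7})$ with fewer than three components? The question of~\cite{PPR}, whether $LR$ is the only single geodesic with arithmetic complement, is not settled here.

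\end{document}
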